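# Finiteness of Crystalline Cohomology for Singular Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether a singular projective variety in characteristic $p$ can have finitely generated crystalline cohomology. It can, in every characteristic. It cannot if it has an isolated singular point, or if it is a complete intersection in projective space. The negative results are proven by detecting cohomology classes on an Artinian quotient of a local ring.

This paper concerns the crystalline cohomology $H^*(X/W)$ of a proper scheme $X$ over a perfect field $k$ of characteristic $p>0$, where $W=W(k)$. If $X$ is smooth, Berthelot's finiteness theorem says that $H^*(X/W)$ is a finitely generated $W$-module (see [BO]). In [Bh], Bhatt showed that very mild singularities can destroy this property. His paper leaves open the question whether *any* singular projective variety has finitely generated crystalline cohomology. Here is the answer.

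**Main Theorem 0.1.** *(a) Let $X$ be a proper $k$-scheme which is not smooth. If $X$ has an isolated singular point, or is a complete intersection in $\mathbf P^n$, then $H^*(X/W)$ is not finitely generated.*

*(b) For every prime $p$ there are a singular projective surface and a singular normal projective threefold, geometrically integral over $\mathbf F_p$, whose crystalline cohomology is finitely generated and torsion-free.*

Reduced curves and normal surfaces have isolated singularities, so (a) shows that the dimensions in (b) are as small as possible.

The strategy for (a) comes from the work of Cortiñas, Geller and Weibel on Berger's conjecture ([CGW]). To find torsion in the Kähler differentials of a singular curve, they compute in an Artinian quotient, and then lift the classes found there by means of an exact sequence. We treat crystalline classes in the same way. Suppose that $X$ has embedding dimension $N$ at a singular rational point, and that $\delta\ge2$ is the least order of an equation there. Then the local ring maps onto the truncated polynomial algebra $A=k[t_1,\dots,t_N]/(t_1,\dots,t_N)^\delta$. We show that the divided powers of a single equation give infinitely many independent classes in the cohomology of $A$.

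The closest earlier results are those of [Bh]. There, infinite generation is proven for proper local complete intersections having an isolated toric singularity, and for singular projective varieties with at worst ordinary double points. The method uses derived de Rham cohomology and liftings of Frobenius. Ours needs neither, and it yields the following more precise statements.

1.3 A scheme of finite type over $k$ is smooth if and only if its crystalline cohomology sheaves over $k$ are coherent.

1.5 Any isolated singular point of embedding dimension $N$ makes $H^N(X/k)$ infinite dimensional.

1.7 A reduced proper curve is smooth if and only if its crystalline cohomology is torsion-free. This is a crystalline analogue of the criterion proposed by Berger.

2.2 If $X\subseteq\mathbf P^n$ has a nonempty singular locus of dimension $s$, then at most $s$ of the crystals $\mathcal O(pm)$, $m\in\mathbf Z$, have finite dimensional cohomology.

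**Examples 0.2:** For $p$ odd, let $\ell=2$ and let $E$ be the elliptic curve $y^2=x^3-x$ over $\mathbf F_p$. For $p=2$, let $\ell=3$ and let $E$ be $y^2+y=x^3$. In each case $E$ carries a line bundle $M$ of order $\ell$. A form $g$ of degree $\ell e$ on $\mathbf P^n$ is a section of $(\mathcal O(e)\boxtimes M)^{\ell}$, so it defines a cyclic cover $X\to\mathbf P^n\times E$ with local equation $w^\ell=g$.

a) Let $n=1$ and $e=2$, and let $g$ have one double root, its other roots being simple. Then $X$ is a geometrically integral surface, singular along an elliptic curve.

b) Let $n=2$ and $e=1$, and let $g$ define $\ell$ distinct lines. Then $X$ is a geometrically integral threefold. It is locally a hypersurface and its singular locus has dimension one, so it is normal.

We will see in 2.4 that in both cases $H^*(X/W)\cong H^*(\mathbf P^n\times E/W)$. The device of hiding a local invariant behind an acyclic line bundle on an elliptic curve has been used before in $K$-theory, in [CHW].

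Section 1 contains the passage to $A$ and the results on isolated singularities. Section 2 deals with singular loci of any dimension and completes the proof of the Main Theorem. Both depend on one calculation, Theorem 1.2, which is carried out in section 3.

*Notation:* Schemes over $k$ are separated and of finite type, and $K=W[1/p]$. We write $R\Gamma(X/k)$ and $R\Gamma(X/W)=R\varprojlim R\Gamma(X/W_n)$ for crystalline cohomology. A subscript $x$ denotes supports in a closed point $x$. Divided powers are written $\gamma_n$, and the word *envelope* means divided power envelope. The assertions of 0.1(a), §1 and 2.1–2.3 are unaffected by a finite extension of $k$, and we make such extensions without comment.

## §1. Passage to an Artinian Quotient.

We begin with three standard facts. Let $\mathcal K_X=Ru_{X/k*}\mathcal O_{X/k}$ be the complex of Zariski sheaves whose hypercohomology is $H^*(X/k)$, and let $\mathcal H^i$ be its cohomology sheaves.

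(C1) If $X$ is closed in a smooth scheme $P$, with envelope $D$, then $\mathcal K_X\simeq D\otimes\Omega_P^\bullet$ ([BO, 7.1]). If $P$ is affine and lifts to a smooth $W$-scheme $\tilde P$, then $R\Gamma(X/W)$ is computed by the de Rham complex of the $p$-adically completed envelope of $X$ in $\tilde P$ (see [BdJ]).

(C2) Every $f$ in the ideal of $X$ satisfies $f^p=p!\,\gamma_p(f)=0$ in $D$. Hence $\mathcal O_X$ acts on $D\otimes\Omega_P^\bullet$ through $p$-th powers, making it a complex of quasi-coherent $\mathcal O_X$-modules. *We always use this module structure.* It is natural in $X$. Where $X$ is smooth, the Cartier isomorphism identifies $\mathcal H^i$ with $\Omega^i_X$ ([K, 7.2]).

(C3) If $X$ is cut out by a regular sequence $f_1,\dots,f_c$, then
$$D=\mathcal O_P\langle y_1,\dots,y_c\rangle/(y_1-f_1,\dots,y_c-f_c).$$
This is free over $\mathcal O_P/(f_1^p,\dots,f_c^p)$ on the products $\prod_j\gamma_{pa_j}(f_j)$, $a_j\ge0$. The same presentation, applied to lifts of the $f_j$, gives a flat envelope over $W$. Consequently $R\Gamma(X/W)\otimes^L_Wk\simeq R\Gamma(X/k)$ for local complete intersections. (See [Bh2, §3] and [Bh].) We will not assume this base change formula for other schemes.

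Now let $x$ be a singular closed point of $X$, which we may take to be rational. Let $N$ be its embedding dimension and let $d=\dim_xX$, so that $d<N$. A small affine neighborhood $U$ of $x$ has dimension $d$ and is closed in a smooth affine scheme $P$ of dimension $N$. After shrinking, we may assume that $P$ lifts to a smooth affine $W$-scheme $\tilde P$, and that $P$ has étale coordinates $t_1,\dots,t_N$ which generate the maximal ideal $\mathfrak m$ of $x$.

Let $I$ be the ideal of $U$ in $P$, and let $\delta$ be the largest integer with $I\subseteq\mathfrak m^\delta$. Then $2\le\delta<\infty$, and
$$A=\mathcal O(P)/\mathfrak m^\delta=k[t_1,\dots,t_N]/(t_1,\dots,t_N)^\delta$$
is a quotient of $\mathcal O(U)$. Restriction to $\operatorname{Spec}A$ gives a commutative diagram with an exact top row.

(1.1)
$$\begin{array}{ccccc}
H^N_x(X/k)&\to&H^N(U/k)&\to&H^N((U-x)/k)\\
\downarrow&&\ \ \downarrow\rho&&\\
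H^N(X/k)&\to&H^N(A/k)&&
\end{array}$$

By (C2), the top row and $\rho$ are $\mathcal O(U)$-linear, and $H^N(A/k)$ is killed by $\mathfrak m^\delta$. The following result, in which $x$ need not be isolated, will be proven in §3.

**Theorem 1.2:** *The image of $\rho$ is infinite dimensional.*

**Corollary 1.3:** *$X$ is smooth if and only if all the sheaves $\mathcal H^i$ are coherent.*

**Proof:** One direction is the Cartier isomorphism. Conversely, suppose that $x$ is singular and that $\mathcal H^N$ is coherent. Then $H^N(U/k)=\Gamma(U,\mathcal H^N)$ is a finitely generated $\mathcal O(U)$-module. Its image under $\rho$ is a finitely generated $A$-module, contradicting 1.2. ∎

**Proposition 1.4:** *If $x$ is an isolated singular point, then $H^N_x(X/k)\to H^N(A/k)$ has infinite dimensional image.*

**Proof:** Shrink $U$ so that $U-x$ is smooth. By (C2), the module $H^N((U-x)/k)$ has a finite filtration by subquotients of the modules $H^q(U-x,\Omega^{N-q})$. The term with $q=0$ vanishes because $N>d$. For $q\ge1$ the term is the local cohomology module $H^{q+1}_x(\Omega_U^{N-q})$ of a coherent sheaf, so it is Artinian. Thus $H^N((U-x)/k)$ is an Artinian $\mathcal O(U)$-module.

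Write $H=H^N(U/k)$, and let $H_0\subseteq H$ be the image of $H^N_x(X/k)$. By (1.1), $H/H_0$ is Artinian. Its quotient $\rho(H)/\rho(H_0)$ is Artinian and killed by $\mathfrak m^\delta$, hence finite dimensional. Now apply 1.2. ∎

**Theorem 1.5:** *Suppose that $X$ has an isolated singular point of embedding dimension $N$. (Its other singularities are arbitrary.) Then $H^N(X/k)$ is infinite dimensional, and so is at least one of $H^N(X/W)/p$ and $H^{N+1}(X/W)[p]$.*

**Proof:** The first assertion follows from 1.4 and (1.1). For the second, write $C(V)=R\Gamma(V/W)\otimes^L_Wk$ for $V$ open in $X$, and consider the natural map $C(V)\to R\Gamma(V/k)$. It is an equivalence for the smooth scheme $U-x$. For $V=U$ it is onto on $H^N$, because the complexes in (C1) end in degree $N$ and the envelope over $W$ maps onto the envelope over $k$.

Hence every element of $H_0$ lifts to a class in $H^N(C(U))$ which vanishes on $U-x$. By Mayer–Vietoris, this class extends to $X$. So the image of $H^N(C(X))\to H^N(A/k)$ contains $\rho(H_0)$, and $H^N(C(X))$ is infinite dimensional. We conclude using the exact sequence
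$$0\to H^N(X/W)/p\to H^N(C(X))\to H^{N+1}(X/W)[p]\to0.\qquad\blacksquare$$

We have not determined in general which of the two groups in 1.5 is infinite. In the following cases we can say more.

**Proposition 1.6:** *In 1.5, suppose that $X$ is a local complete intersection at $x$, or that $X$ is a reduced curve. Then the torsion submodule of $H^N(X/W)$ has infinite length.*

**Proof:** We will find a $W$-module $Q$ with $\dim_K(Q\otimes K)<\infty$, and a map $Q\to H^N_x(X/W)$, so that $Q\to H^N(U/k)$ is onto. This suffices. Indeed, $Q/Q_{\rm tors}$ is torsion-free of finite rank, so it is finite dimensional modulo $p$. By 1.2, $Q_{\rm tors}$ then has infinite dimensional image in $H^N(A/k)$, and this map factors through the torsion of $H^N(X/W)$.

Suppose first that $I$ is generated by a regular sequence. Lifting it defines $\tilde U\subset\tilde P$. The non-smooth locus of $\tilde U$ is quasi-finite over $W$ at $x$. After shrinking, we may therefore assume that $U-x$ is smooth of dimension $d$ and that the generic fiber $Z=\tilde U_K$ has isolated singularities. Let $\tilde D$ be the uncompleted envelope of $\tilde U$, with divided power ideal $J$. Consider the complex
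$$G^i=J^{[d+1-i]}\otimes\Omega^i_{\tilde P},$$
where $J^{[j]}=\tilde D$ for $j\le0$, and set $Q=H^N(G)$.

Write $\tilde U_n=\tilde U\otimes W_n$. By [BO, 7.2], $G$ maps compatibly to the complexes computing $Ru_*\mathcal J^{[d+1]}_{\tilde U_n/W_n}$. The same theorem shows that these are acyclic on $U-x$, where $\tilde U_n$ is smooth of relative dimension $d$. Since $\tilde U_n$ and $U$ have the same crystalline cohomology over $W_n$ ([BO, 5.17]), we obtain a map $Q\to H^N_x(X/W)$. The composite to $H^N(U/k)$ is onto because $G^N=\tilde D\otimes\Omega^N_{\tilde P}$.

It remains to bound the rank of $Q$. We have $\tilde D\otimes K=\mathcal O(\tilde P_K)$, and smooth $K$-varieties have finite dimensional de Rham cohomology ([G]). If $N\ge d+2$ then $Q\otimes K=H^N_{dR}(\tilde P_K)$, and we are done. If $N=d+1$, let $f$ be the equation of $Z$. Then $Q\otimes K=\Omega^N/d(f\Omega^{N-1})$, the forms being taken on $\tilde P_K$, and there is an exact sequence
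$$\Omega^d_Z/d\Omega_Z^{d-1}\to Q\otimes K\to H^N_{dR}(\tilde P_K).$$
Choose a resolution $\nu:Z'\to Z_{\rm red}$ which is an isomorphism over the smooth locus. The cone of each map $\Omega^i_Z\to R\nu_*\Omega^i_{Z'}$ has coherent cohomology supported on a finite set. Hence $\Omega_Z^{\le d}$, like $R\nu_*\Omega^\bullet_{Z'}$, has finite dimensional hypercohomology. So the left term above is finite dimensional, and $Q$ has finite rank.

Finally, let $X$ be a reduced curve. If $N=2$ the previous case applies. If $N\ge3$ then $H^N_x(X/W)\cong H^N(U/W)$, because the smooth affine curve $U-x$ has no cohomology above degree 1. Let $\tilde D$ now be the uncompleted envelope of $U$ in $\tilde P$, and take $Q=H^N(\tilde D\otimes\Omega^\bullet_{\tilde P})$. Again $Q$ maps onto $H^N(U/k)$, and $Q\otimes K=H^N_{dR}(\tilde P_K)$. ∎

The crystalline cohomology of a smooth proper curve is torsion-free, so we obtain:

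**Corollary 1.7:** *A reduced proper curve $X$ is smooth if and only if $H^*(X/W)$ is torsion-free.*

## §2. Singular Loci of Positive Dimension.

When the singular locus has positive dimension, the large sheaves found in 1.3 need not have any global cohomology. In this section we first limit this phenomenon and then show that it occurs.

Let $X$ be closed in $P=\mathbf P^n$, and let $\mathcal K=D\otimes\Omega_P^\bullet$. The line bundle $\mathcal O(pm)$ is the Frobenius pullback of $\mathcal O(m)$, so it has a canonical connection and defines a crystal on $X/k$. With the module structure of (C2), its de Rham complex is $\mathcal K(m)$. Thus
$$H^*(X/k,\mathcal O(pm))=H^*(X,\mathcal K(m)).$$

**Lemma 2.1:** *If $H^*(X,\mathcal K(m))$ is finite dimensional for all $m$, then $X$ is smooth.*

**Proof:** Regard $\mathcal K$ as a bounded complex of quasi-coherent sheaves on $P$. Beilinson's resolution of the diagonal ([Be]) exhibits $\mathcal K$ as an iterated extension of the complexes $R\Gamma(\mathcal K(-i))\otimes_k\Omega^i_P(i)[i]$, $0\le i\le n$. By hypothesis these have coherent cohomology. Hence so does $\mathcal K$, and 1.3 applies. ∎

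**Theorem 2.2:** *Suppose that the singular locus $\Sigma$ of $X\subseteq\mathbf P^n$ is nonempty, of dimension $s$. Then $H^*(X/k,\mathcal O(pm))$ is finite dimensional for at most $s$ integers $m$.*

**Proof:** Suppose that it is finite dimensional for $s+1$ integers, and let $m$ be any other integer. List all $s+2$ of them as $m_0>\dots>m_{s+1}$. By the existence theorem for pure resolutions ([ES, Theorem 0.1]), valid over any field, the ring $S=k[y_0,\dots,y_s]$ has a graded module of finite length with a resolution
$$0\to S(m_{s+1})^{b_{s+1}}\to\dots\to S(m_0)^{b_0},\qquad\text{all }b_i>0.$$
Substitute for the $y_i$ linear forms with no common zero on $\Sigma$. This gives a complex $F$ on $X$, with terms $\mathcal O_X(m_i)^{b_i}$, which is exact near $\Sigma$.

The complex $\mathcal K\otimes F$ is acyclic near $\Sigma$, and it has coherent cohomology on $X-\Sigma$ by (C2). So it has coherent cohomology on $X$, and its hypercohomology is finite dimensional. It is built from the complexes $\mathcal K(m_i)^{b_i}$, all but one of which are known to have finite dimensional hypercohomology. Hence $H^*(X,\mathcal K(m))$ is finite dimensional too. As $m$ was arbitrary, this contradicts 2.1. ∎

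For complete intersections there are no exceptional twists. We need only the case $m=0$.

**Theorem 2.3:** *Let $X\subseteq\mathbf P^n$ be a complete intersection. If $H^*(X/k)$ is finite dimensional, then $X$ is smooth.*

**Proof:** Let $z_0,\dots,z_n$ be the coordinates, and let $X$ be defined by a regular sequence of forms $F_j$ of degrees $e_j\ge1$. On the chart $z_i\ne0$, present $D$ as in (C3), using $f_j=F_j/z_i^{e_j}$.

The operator $(\partial/\partial y_j)^p$ is an $\mathcal O_P$-linear derivation of $\mathcal O_P\langle y_1,\dots,y_c\rangle$ which kills every $y_l-f_l$. It therefore induces an endomorphism $\theta_j^{(i)}$ of $D$, sending $\gamma_a(f_j)$ to $\gamma_{a-p}(f_j)$, or to $0$ if $a<p$. These endomorphisms are locally nilpotent. They commute with each other, and with the connection, which is induced by $d+\sum df_j\,\partial/\partial y_j$. The basis in (C3) shows that the Koszul complex of $\theta^{(i)}_1,\dots,\theta_c^{(i)}$ on $D$ is a right resolution of $\mathcal O_P/(f_1^p,\dots,f_c^p)$. Hence their Koszul complex on $\mathcal K$ has coherent cohomology.

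Multiplying $f_j$ by a unit $u$ multiplies the corresponding operator by $u^{-p}$. So the operators $z_i^{-pe_j}\theta_j^{(i)}$ glue. In the notation of (C2), they give maps of complexes $\theta_j:\mathcal K(m)\to\mathcal K(m-e_j)$. Put
$$T_{ij}=z_i^{e_j}\theta_j:\mathcal K(m)\to\mathcal K(m).$$
These endomorphisms commute, and $T_{ij}=\theta_j^{(i)}$ on the chart $z_i\neq0$. Taking further cones preserves coherence, so the Koszul complex of all the $T_{ij}$ on $\mathcal K(m)$ has coherent cohomology on every chart. Its hypercohomology is therefore finite dimensional.

We claim that each $T=T_{ij}$ is nilpotent on $H^*(X,\mathcal K(m))$. It is locally nilpotent on the Čech complex of the standard cover. For $m=0$ the claim thus follows from the hypothesis. For general $m$, consider
$$a=z_i^{|m|},\qquad b=z_i^{|m|(e_j-1)}\theta_j^{|m|}.$$
These raise and lower the twist by $|m|$, they commute with $T$, and $ab=ba=T^{|m|}$. So $T^{|m|+r}$ on $\mathcal K(m)$ factors through $T^r$ on $\mathcal K$, which proves the claim.

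Form the Koszul complex one operator at a time. By the long exact sequences, each $T_{ij}$ is nilpotent on the hypercohomology of every intermediate complex. A vector space having a nilpotent endomorphism with finite dimensional kernel is finite dimensional. Descending induction now shows that $H^*(X,\mathcal K(m))$ is finite dimensional for every $m$. By 2.1, $X$ is smooth. ∎

We turn to the examples. Let $\ell\ne p$ be a prime, and let $M$ be a line bundle of order $\ell$ on an elliptic curve $E$ over $k$. Let $Y$ be a smooth projective variety, $L$ a line bundle on $Y$, and $g$ any section of $L^\ell$. Put $\mathcal L=L\boxtimes M$. After trivializing $M^\ell$, we regard $g$ as a section of $\mathcal L^\ell$ on $Y\times E$.

**Theorem 2.4:** *Let $X\to Y\times E$ be the cyclic cover defined by $w^\ell=g$ in the total space of $\mathcal L$. Then $H^*(Y\times E/W)\to H^*(X/W)$ is an isomorphism.*

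**Proof:** Both schemes are local complete intersections, and both crystalline complexes are derived $p$-complete. By (C3), it suffices to prove the assertion over $k$.

Let $P$ and $P_0$ be the total spaces of $\mathcal L$ and $\mathcal L^\ell$, and let $\pi:P\to P_0$ be the finite flat map $w\mapsto u=w^\ell$. We have $P_0=V\times E$, where $V$ is the total space of $L^\ell$ over $Y$. Embed $Y\times E$ in $P_0$ by the section $u=g$; its inverse image in $P$ is $X$. Envelopes commute with flat base change ([BO, 3.21]). So the envelope $D_0$ of $Y\times E$ is pulled back from $V$, and the envelope of $X$ is $\pi^*D_0$. The map in question is therefore induced by
$$D_0\otimes\Omega^\bullet_{P_0}\to D_0\otimes\pi_*\Omega^\bullet_P.\tag{2.4.1}$$

Let $Z\subset P_0$ be the zero section. Since $w^{j-1}dw=w^j\,du/(\ell u)$, we have the usual decomposition for a cyclic cover (cf. [EV, 3.16]):
$$\pi_*\Omega^i_P=\Omega^i_{P_0}\oplus\bigoplus_{j=1}^{\ell-1}\Omega^i_{P_0}(\log Z)\otimes\mathcal L^{-j}.$$
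Thus (2.4.1) is injective. Because $\Omega^1_E$ is trivial, each term of its cokernel is a sum of sheaves $\mathcal F\boxtimes M^{-j}$, with $\mathcal F$ quasi-coherent on $V$ and $0<j<\ell$. The line bundle $M^{-j}$ is nontrivial of degree zero, so $R\Gamma(E,M^{-j})=0$. By the Künneth formula, the cokernel of (2.4.1) has no hypercohomology. ∎

**Proof of the Main Theorem 0.1:** The case of an isolated singular point is 1.5. If $X$ is a complete intersection and $H^*(X/W)$ is finitely generated, then $H^*(X/k)$ is finite dimensional by (C3), so $X$ is smooth by 2.3. This proves (a). For (b), apply 2.4 to Examples 0.2; the cohomology of $\mathbf P^n\times E$ is finitely generated and torsion-free. ∎

**Remark 2.4.2:** The varieties in 0.2 have singular loci of dimension one. They show that the bound in 2.2 is attained when $s=1$, and that 2.3 does not extend to local complete intersections.

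## §3. Divided Powers over a Truncated Polynomial Algebra.

It remains to prove Theorem 1.2. Let $D_A$ be the envelope of $(t_1,\dots,t_N)^\delta$ in $k[t]=k[t_1,\dots,t_N]$, and write $\partial_i=\partial/\partial t_i$. By (C1),
$$H^N(A/k)=\Bigl(D_A\Big/\sum_i\partial_iD_A\Bigr)\,dt_1\cdots dt_N.\tag{3.0}$$
We will construct linear functionals on this space. To do so we map $D_A$ to a ring with an explicit basis.

Let $R\subset K[t]$ be the $W[t]$-subalgebra generated by the elements $t^{a\mu}/a!$, where $a\ge1$ and $\mu\in\mathbf N^N$ has total degree $|\mu|=\delta$. Then
$$R=\bigoplus_{\alpha\in\mathbf N^N}W\,p^{-v(\alpha)}t^\alpha,\qquad v(\alpha)=\max\sum_jv_p(a_j!).$$
Here the maximum is over all finite families $(a_j,\mu_j)$ with $|\mu_j|=\delta$ and $\sum a_j\mu_j\le\alpha$ coordinatewise. The ring $R$ is stable under the $\partial_i$.

**Lemma 3.1:** *There is a $k[t]$-algebra map $\phi:D_A\to R/pR$ which commutes with the $\partial_i$. If $\tilde f\in(t_1,\dots,t_N)^\delta W[t]$ reduces to $f$, then $\phi(\gamma_a(f))$ is the class of $\tilde f^a/a!$.*

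**Proof:** Let $R_+$ be the part of $R$ of degree at least $\delta$. It is the ideal generated by the $t^{a\mu}/a!$, so it is stable under the operations $g\mapsto g^a/a!$ for $a\geq 1$. So is $R_+\cap pR=pR_+$. Hence the image of $R_+$ in $R/pR$ has divided powers, and the universal property of $D_A$ provides $\phi$. It commutes with $\partial_i$ because $\partial_i\gamma_a(g)=\gamma_{a-1}(g)\,\partial_ig$ in both rings. ∎

The next lemma is where we use that $x$ is singular, that is, that $\delta\ge2$. Write $\mathbf 1=(1,\dots,1)$, and let $\varepsilon_i$ be the $i$-th unit vector. Fix an integer $h$ with $p^h>Np$, and put $r_0=(Np+2)h$.

**Lemma 3.2:** *Let $|\mu|=\delta$, $r\ge r_0$ and $\beta=p^r\mu+(p-1)\mathbf 1$. Then*
$$v(\beta)\le v(\beta+\varepsilon_i)\le v_p\bigl((p^r)!\bigr)\qquad\text{for all }i.$$

**Proof:** The first inequality is clear. For the second, take a family with $\sum a_j\mu_j\le\beta+\varepsilon_i$. By Legendre's formula, splitting each $a_j$ into powers of $p$ according to its base $p$ expansion does not change $\sum v_p(a_j!)$. Terms with $a_j=1$ can be discarded. So we may assume that $a_j=p^{e_j}$ with $e_j\ge1$, for $j=1,\dots,n$. Setting $a=\sum a_j$, we have
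$$\sum_j v_p(a_j!)=\frac{a-n}{p-1},\qquad v_p\bigl((p^r)!\bigr)=\frac{p^r-1}{p-1}.$$
Suppose that the first number is the larger, and put $b=a-p^r$. Then $b\ge n\ge1$. Comparing total degrees gives $\delta a\le\delta p^r+Np$. Thus
$$1\le n\le b\le Np.$$

One of the $Np+1$ intervals $[qh,(q+1)h)$, $1\le q\le Np+1$, contains none of the $e_j$. Fix such a $q$ and put $e=(q+1)h$, so that $e\le r$ and $p^e>Np$. Call $j$ *low* if $e_j<qh$ and *high* if $e_j\ge e$. The sum of the low $a_j$ is less than $np^{qh}<p^e$, and it is congruent to $b$ modulo $p^e$. Hence it equals $b$. It follows that there is a low index, and that the sum of the high $a_j$ is $p^r$.

Let $\sigma$ be the sum of the $a_j\mu_j$ over the high indices. Each coordinate of $\sigma-p^r\mu$ is divisible by $p^e$ and is at most $p$, so it is at most $0$. Since $|\sigma|=\delta p^r=|p^r\mu|$, we get $\sigma=p^r\mu$. For a low index $j$ this leaves
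$$p\mu_j\le a_j\mu_j\le(p-1)\mathbf 1+\varepsilon_i.$$
This forces $\mu_j\le\varepsilon_i$, which is impossible because $|\mu_j|=\delta\ge2$. ∎

**Proposition 3.3:** *With $\mu$, $r$ and $\beta$ as in 3.2, the formula*
$$\lambda_r(g)=(p^r)!\cdot(\text{coefficient of }t^\beta\text{ in }g)\pmod p$$
*defines a linear map $\lambda_r:R/pR\to k$ which vanishes on the image of every $\partial_i$.*

**Proof:** By 3.2, the coefficients of $t^\beta$ and $t^{\beta+\varepsilon_i}$ in any $g\in R$ become integral when multiplied by $(p^r)!$. In particular $\lambda_r$ is well defined. The coefficient of $t^\beta$ in $\partial_ig$ is $\beta_i+1$ times the coefficient of $t^{\beta+\varepsilon_i}$ in $g$, and $\beta_i+1=p^r\mu_i+p$ is divisible by $p$. ∎

**Proof of Theorem 1.2:** Choose $f\in I$ not in $\mathfrak m^{\delta+1}$. The forms
$$\omega_r=\gamma_{p^r}(f)\,(t_1\cdots t_N)^{p-1}\,dt_1\cdots dt_N$$
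have top degree on $P$, so they define classes in $H^N(U/k)$. We will show that the $\rho(\omega_r)$ with $r\ge r_0$ are linearly independent.

The ring $D_A$ is killed by a power of $(t_1,\dots,t_N)$. Since the $t_i$ are étale coordinates, $D_A$ is also the envelope of $\mathfrak m^\delta$ in $P$, and $\rho$ is induced by the natural map of envelopes. In $D_A$, the element $f$ agrees with a polynomial in $(t_1,\dots,t_N)^\delta$. In this polynomial some monomial $t^\mu$ of degree $\delta$ has a nonzero coefficient $c$. Lift the polynomial to $\tilde f\in(t_1,\dots,t_N)^\delta W[t]$, and use this $\mu$ to define the $\lambda_r$.

By (3.0), 3.1 and 3.3, each $\lambda_r\phi$ is a functional on $H^N(A/k)$. Its value on $\rho(\omega_q)$ is
$$\frac{(p^r)!}{(p^q)!}\cdot\bigl(\text{coefficient of }t^{p^r\mu}\text{ in }\tilde f^{\,p^q}\bigr)\pmod p.$$
For $q>r$ this is zero, since all terms of $\tilde f^{\,p^q}$ have degree at least $\delta p^q$. For $q=r$ it is $c^{p^r}\ne0$. Given a nontrivial relation among the $\rho(\omega_q)$ with $q\ge r_0$, let $r$ be the smallest index which occurs. Applying $\lambda_r\phi$ gives a contradiction. ∎

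### References

[Be] A. Beilinson, Coherent sheaves on $\mathbf P^n$ and problems of linear algebra, *Funct. Anal. Appl.* 12 (1978), 214–216.

[BO] P. Berthelot and A. Ogus, *Notes on Crystalline Cohomology*, Princeton Univ. Press, 1978.

[Bh] B. Bhatt, Torsion in the crystalline cohomology of singular varieties, *Doc. Math.* 19 (2014), 673–687; arXiv:1205.1597.

[Bh2] B. Bhatt, $p$-adic derived de Rham cohomology, arXiv:1204.6560.

[BdJ] B. Bhatt and A. J. de Jong, Crystalline cohomology and de Rham cohomology, arXiv:1110.5001.

[CGW] G. Cortiñas, S. Geller and C. Weibel, The Artinian Berger Conjecture, *Math. Z.* 228 (1998), 569–588.

[CHW] G. Cortiñas, C. Haesemeyer and C. Weibel, $K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture of Vorst, *J. Amer. Math. Soc.* 21 (2008), 547–561.

[ES] D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, *J. Amer. Math. Soc.* 22 (2009), 859–888.

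[EV] H. Esnault and E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[G] A. Grothendieck, On the de Rham cohomology of algebraic varieties, *Publ. Math. IHÉS* 29 (1966), 95–103.

[K] N. Katz, Nilpotent connections and the monodromy theorem, *Publ. Math. IHÉS* 39 (1970), 175–232.
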